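# Unique and discontinuous ground-state localization transition in non-Hermitian continuous quasiperiodic systems

Claude

*Autonomous unpublished manuscript*

## Abstract

A mobility edge (ME) separates localized from extended states. For the non-Hermitian (NH) Schrödinger equation with a bichromatic potential and an imaginary vector potential $g$, the onset of the ME has been studied numerically, and a continuous transition with exponent $1/3$ has been reported. Here we determine this transition rigorously on the infinite line, for every $g>0$ and every Diophantine ratio of the two periods. We prove that there is exactly one critical depth $V_c(g)$. Below it the ground state is a quasiperiodic wave. Above it the ground state is exponentially localized, and the spectrum starts with a real part that ends at an ME. The biorthogonal inverse participation ratio does not vanish with exponent $1/3$: it jumps at $V_c$. The localization length diverges with exponent $1$, and the ground-state energy leaves the Hermitian band bottom with exponent $2$. The proofs use correlation inequalities and require neither a small parameter nor self-duality.

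## I. Introduction

Interference in a disordered medium can stop transport altogether [1]. In one dimension, a quasiperiodic potential does so only beyond a threshold, which self-duality fixes exactly in the Aubry-André-Harper (AAH) model [2]. The continuous bichromatic lattice has no such duality. Numerically it shows an ME, and the inverse participation ratio (IPR) of its ground state rises with an exponent near $1/3$ [3]. Rigorous work covers shallow lattices and high energies [4] and low energies in deep lattices [5–7]. For typical frequencies and phases, a positive Lyapunov exponent also implies localization [8].

An imaginary vector potential competes with localization. A state survives it when its Lyapunov exponent exceeds $g$ [9,10], and this criterion has been made rigorous for the spectrum of strictly ergodic chains [11]. In the nonreciprocal AAH chain the exponent is explicit, so the phase boundary is known [12]. In the continuum, Longhi treated periodic potentials [13]. Jiang, Liu, Hu and Pan [14] studied the bichromatic case by exact diagonalization. They found an ME above a critical depth that grows with $g$, and reported a universal law $\mathrm{IPR}\propto(V-V_c)^{1/3}$. The Lyapunov exponent of this model is not known in closed form, so the criterion does not tell us whether the transition is unique or how it proceeds. The closest rigorous information on its critical behavior is a square-root law below the spectrum of strongly coupled discrete chains [15].

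In this work we answer both questions for the ground state at all depths. We show that a positive Lyapunov exponent at the bottom of the spectrum forces a localized ground state with exactly that decay rate. We then show that this exponent increases with the depth, with slope bounded above and away from zero. Our starting point is Ginibre's duplication method [16], in the forms developed for sine-Gordon fields, rotators and lattice Gaussians [17–19]. Miyao applied related inequalities to Schrödinger operators with decaying potentials [20]. What we add is their use in a quasiperiodic problem, together with a two-sided Green function estimate that holds throughout the localized phase.

Section II introduces the model and states the result. Section III describes the ME and the extended states. Section IV proves localization of the ground state. Section V establishes the phase boundary and the critical behavior, and Sec. VI concludes.

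## II. The model Hamiltonian

We consider, on $L^2(\mathbb R)$,

$$
\mathcal H_g=-(\partial_x-g)^2+W(\theta+\omega x),\qquad W(\theta)=-V_1\cos\theta_1-V_2\cos\theta_2 .\tag{1}
$$

Here $V_1,V_2>0$ and $\omega=(\omega_1,\omega_2)=(1,\alpha)$. The ratio $\alpha\in(0,1)$ is Diophantine, meaning that $|1-e^{2\pi im\alpha}|\ge c|m|^{-\tau}$ for all integers $m\ne0$. This includes the golden ratio and almost every other ratio. The model of Ref. [14] is the case $V_1=V_2=V$, with lengths in units of $1/2k_1$, energies in units of $4E_r$, and $V$ equal to their amplitude divided by $8E_r$.

Write $H=\mathcal H_0$, so that formally $\mathcal H_g=e^{gx}He^{-gx}$. The spectrum $\Sigma$ of $H$ does not depend on $\theta$. Let $\lambda(E)$ be the Lyapunov exponent of $H$, and put

$$
E_0=\min\Sigma,\qquad \gamma=\lambda(E_0).
$$

Brackets $\langle\cdot\rangle$ denote the average over $\theta\in(\mathbb R/2\pi\mathbb Z)^2$. We write $A\asymp B$ when $A/B$ lies between two positive constants. We use three standard facts.

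**(F1)** [21] For $E<E_0$ or $E\notin\mathbb R$, there are solutions $\psi_\pm(x)=\exp[\mp\int_0^xM_\pm(\theta+\omega y)\,dy]$ of $H\psi=E\psi$. The functions $M_\pm$ are analytic, real when $E$ is real, and satisfy $\mathrm{Re}\langle M_\pm\rangle=\lambda(E)$. The diagonal Green function $(H-E)^{-1}(x,x)=G(\theta+\omega x)$ is a constant multiple of $\psi_+\psi_-$, and

$$
d\lambda=\mathrm{Re}\,\langle G\,(dW-dE)\rangle .\tag{2}
$$

**(F2)** [22] The exponent $\lambda$ is jointly continuous in $(E,V_1,V_2)$.

**(F3)** [23] Transfer matrices over a distance $x$ have norm at most $e^{(\lambda+o(1))x}$, uniformly in $\theta$.

The ground-state energy is $\mathcal E=\min\mathrm{Re}\,\sigma(\mathcal H_g)$. The ground state is the pair of positive right and left solutions $\psi^R,\psi^L$ at that energy. We use the IPR of Ref. [14]:

$$
\mathrm{IPR}_L=\frac{\int_{-L/2}^{L/2}|\psi^L\psi^R|^2dx}{\big(\int_{-L/2}^{L/2}|\psi^L\psi^R|\,dx\big)^2},\qquad \mathrm{IPR}=\lim_{L\to\infty}\mathrm{IPR}_L .\tag{3}
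$$

We center the localized ground state where the two potential minima coincide, that is, at $\theta=0$. Section IV C shows that translates of this state describe the low-energy states at every other phase. Let $u$ be the even solution of $Hu=E_0u$ at $\theta=0$ with $u(0)=1$.

**Theorem.** Let $V_1=V_2=V$.

1. *Phase boundary.* The function $\gamma(V)$ is continuous and nondecreasing. On every compact interval where it is positive, $\gamma(V')-\gamma(V)\asymp V'-V$ for $V'>V$. For each $g>0$ there is exactly one depth $V_c(g)$ with $\gamma(V_c)=g$. This depth is continuous and strictly increasing in $g$, and $V_c\asymp g^2$ for large $g$.

2. *The two phases.* For $V<V_c$, one has $\mathcal E<E_0$, and $\psi^{R},\psi^L$ are quasiperiodic at every phase. For $V>V_c$, one has $\mathcal E=E_0$ and, at $\theta=0$,
$$
\psi^{R}=e^{gx}u,\qquad \psi^{L}=e^{-gx}u,\qquad \lim_{|x|\to\infty}\frac{\log u(x)}{|x|}=-\gamma(V).
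$$
In this phase the spectrum is real to the left of an edge $E_c>E_0$, at which non-real extended states begin.

3. *Critical behavior.* As $V\uparrow V_c$,
$$
E_0-\mathcal E\asymp(V_c-V)^2,\qquad \lim_{L\to\infty}L\cdot\mathrm{IPR}_L\asymp(V_c-V)^{-1},
$$
and in particular $\mathrm{IPR}=0$. As $V\downarrow V_c$, the localization length $\xi=(\gamma-g)^{-1}$ and the IPR obey
$$
\xi\asymp(V-V_c)^{-1},\qquad \mathrm{IPR}\to I_c(g)>0 .
$$
The jump $I_c(g)$ is nondecreasing in $g$.

The same proof applies to any fixed ratio $V_2/V_1$.

## III. Mobility edge and extended states

We first recall the mechanism of Refs. [9–11] in the continuum setting. By (2), $\lambda$ decreases strictly from $\infty$ to $\gamma$ on $(-\infty,E_0]$. For real $E$, $\lambda(E+i\eta)$ increases strictly to $\infty$ with $|\eta|$. Also $\lambda(E)\to0$ as $E\to+\infty$. Three cases matter.

- **$E\notin\Sigma$ and $\lambda(E)>g$.** The kernel $e^{g(x-y)}(H-E)^{-1}(x,y)$ decays exponentially and inverts $\mathcal H_g-E$. So $E\notin\sigma(\mathcal H_g)$.

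- **$E\in\Sigma$ and $\lambda(E)>g$.** For compactly supported $f$ and non-real $z$ near $E$, we have $(f,(H-z)^{-1}f)=(e^{-gx}f,(\mathcal H_g-z)^{-1}e^{gx}f)$. If $E$ were outside $\sigma(\mathcal H_g)$, all these functions would be analytic in a common neighborhood of $E$, contradicting $E\in\Sigma$. So $E\in\sigma(\mathcal H_g)$.

- **$E<E_0$ or $E\notin\mathbb R$, and $\lambda(E)=g$.** The Diophantine condition makes $\int_0^x(M_\pm-\langle M_\pm\rangle)$ quasiperiodic. Hence $\psi^R=e^{gx}\psi_+$ and $\psi^L=e^{-gx}\psi_-$ are quasiperiodic waves, and $E\in\sigma(\mathcal H_g)$.

Define $E_c=\inf\{E\in\mathbb R:\lambda(E)<g\}$. There is no non-real spectrum to its left. Each real $E$ with $\lambda(E)<g$ gives a conjugate pair of extended states, and these pairs accumulate at $E_c$.

If $g>\gamma$, then $\mathcal E=E_c<E_0$ is the solution of $\lambda(\mathcal E)=g$. The ground state is extended, with $\psi^L\psi^R\propto G(\theta+\omega x)$, so

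$$
\lim_{L\to\infty} L\cdot\mathrm{IPR}_L=\langle G^2\rangle/\langle G\rangle^2 .\tag{4}
$$

If $g<\gamma$, then $\mathcal E=E_0<E_c$, and the spectrum near $E_0$ coincides with $\Sigma$. It remains to understand $u$ and $\gamma(V)$.

## IV. Localization of the ground state

In this section $V_1$ and $V_2$ are independent.

### A. Correlation inequalities

Let $K_t(x,y)$ be the heat kernel of $H$ at $\theta=0$. The Feynman-Kac formula writes $K_t(x,0)$ as an integral over Brownian paths $X$ from $x$ to $0$, with weight $\exp\int_0^t\sum_jV_j\cos(\omega_jX_r)\,dr$. Let $[\,\cdot\,]_x$ denote the normalized path average.

Expansion in even eigenfunctions gives $K_t(x,0)=\int e^{-tE}c(x;E)\,d\sigma_0(E)$. Here $c$ is the even solution with $c(0;E)=1$, and the support of $\sigma_0$ starts at $E_0$. For fixed $x$, the function $c(x;E)$ is continuous and bounded on $E\ge E_0$. Therefore

$$
u(x)=\lim_{t\to\infty}K_t(x,0)/K_t(0,0).\tag{5}
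$$

In momentum space, every term of the Dyson series of $K_t$ is nonnegative. Thus $u$ is positive definite. Being also a nonnegative solution, it satisfies $0<u\le1$.

**Lemma 1.**

(a) $u(x+y)\,u(x-y)\ge u(x)^2u(y)^2$.

(b) For real $k$ and $0<r<t$, one has $[\cos kX_r]_x\le[\cos kX_r]_0$. The right side is nondecreasing in $V_1$ and $V_2$.

(c) $u(x)$ is nonincreasing in $V_1$ and $V_2$.

These are path-integral versions of the inequalities in Refs. [16–19].

*Proof.* Take independent paths $X,X'$ starting at $y+z$ and $y-z$, and write $X=Y+Z$, $X'=Y-Z$. Under the free measure, $Y$ and $Z$ are independent bridges with equal covariance, starting at $y$ and $z$. The free normalization is proportional to $e^{-y^2/2t}e^{-z^2/2t}$. The interaction weight is

$$
\exp\int_0^t\sum_j2V_j\cos(\omega_jY_r)\cos(\omega_jZ_r)\,dr .
$$

Its power series is a positive mixture of products $\Phi(Y)\Phi(Z)$ with $\Phi$ real. So $K_t(y+z,0)K_t(y-z,0)$ is a positive semidefinite kernel in $(y,z)$. The Cauchy-Schwarz inequality and (5) give (a).

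Next set $y=z=x/2$ and insert

$$
\cos kX'_r-\cos kX_r=2\sin kY_r\,\sin kZ_r .
$$

The result is a positive mixture of squares, which proves the inequality in (b). Inserting two such factors at $y=z=0$ shows that cosines have nonnegative covariances. This gives the monotonicity in (b).

Finally, the $V_j$ derivative of $\log[K_t(x,0)/K_t(0,0)]$ is $\int_0^t([\cos\omega_jX_r]_x-[\cos\omega_jX_r]_0)\,dr\le0$. This gives (c). ∎

### B. Exponential decay

Put $d_m=|1-e^{2\pi im\alpha}|$. Two integers with $d_m\le\eta$, one of which may be zero, differ by at least $c\eta^{-1/\tau}$. At most $CN\eta^{1/\tau}$ of them therefore lie in $[1,N]$, and

$$
\frac1N\sum_{m=1}^Nd_m^{-s}\le C_s\qquad(0<s<1/\tau).\tag{6}
$$

Together with equidistribution and $\int_0^{2\pi}\log|1-e^{it}|\,dt=0$, this gives $\prod_{m\le N}d_m=e^{o(N)}$.

Consider Lagrange interpolation on the unit circle at the nodes $e^{2\pi ij\alpha}$, $0\le j\le N$. The denominator of each basis polynomial is a product of two such products. Its numerator is at most $e^{o(N)}$, by uniform equidistribution applied to a truncated logarithm. So the interpolation operator has norm $e^{o(N)}$. We use this in the manner of Ref. [24].

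**Lemma 2.** If $\gamma>0$, then $u(x)\le Ce^{-c|x|}$.

*Proof.* A positive solution on $\mathbb R$ satisfies $|u'|\le Bu$ with $B=\|W-E_0\|_\infty^{1/2}$. Otherwise the Riccati equation for $u'/u$ would blow up in one direction. Lemma 1(a) and induction give $u(jx)\ge u(x)^{j^2}$.

Fix an integer $J$, and suppose that $u(x)\ge e^{-x/J^2}$ for arbitrarily large $x$. For such $x$, we have $e^{-(1+B)x}\le u\le1$ throughout $[0,Jx]$. A second solution is

$$
v(y)=u(y)\int_0^yu^{-2}.
$$

Hence, for large $x$, all transfer matrices inside $[0,Jx]$ have norm at most $e^{C_1x}$, with $C_1$ independent of $J$.

Let $A_N(z)$ be the transfer matrix over $[0,2\pi N]$ at energy $E_0$ and phase $(0,z)$. It is entire and periodic in $z$, with norm at most $e^{C_2N}$ for $|\mathrm{Im}\,z|\le1$. Fix an integer $C_3>C_2$. For large $N$, the Fourier truncation of $A_N$ at degree $C_3N$ has error at most $1$ on the real axis.

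Choose $N=\lfloor Jx/(2\pi(2C_3+1))\rfloor$. Then $\|A_N(2\pi j\alpha)\|\le e^{C_1x}$ for $0\le j\le2C_3N$. Interpolation gives $\max_{z\in\mathbb R}\|A_N(z)\|\le e^{C_1x+o(N)}$. By subadditivity, this maximum is at least $e^{2\pi N\gamma}$. Letting $x\to\infty$ yields $J\gamma\le C_1(2C_3+1)$, which is false for large $J$. ∎

### C. Green function near the bottom of the spectrum

Assume $\gamma>0$. The Fourier transform $\phi=\hat u\ge0$ is a Schwartz function satisfying

$$
(k^2-E_0)\phi(k)=\sum_{j,\pm}\frac{V_j}{2}\phi(k\pm\omega_j).\tag{7}
$$

A zero of $\phi$ would propagate to a dense set, so $\phi>0$. By Lemma 1(c) and dominated convergence, all bounds below are uniform for $V$ in a compact interval where $\gamma>0$. They are also uniform in the phase and in $\delta\in[0,1]$.

A translation brings any phase to $\theta=(0,\vartheta)$. In momentum space, $H$ becomes

$$
(h\hat\psi)(k)=k^2\hat\psi(k)-\sum_{j,\pm}\frac{V_j}{2}e^{\mp i\theta_j}\hat\psi(k\pm\omega_j).
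$$

We regard $h$ as acting on $L^2(\mu)$, where $\mu$ is either Lebesgue measure or counting measure on a coset of $\mathbb Z+\alpha\mathbb Z$. Write $\hat\psi=\phi f$. By (7), the quadratic form of $h-E_0+\delta$ is

$$
q_\delta(f)=\sum_j\frac{V_j}{2}\int\phi(k)\phi(k+\omega_j)\,|f(k+\omega_j)-e^{i\theta_j}f(k)|^2d\mu+\delta\int\phi^2|f|^2d\mu .\tag{8}
$$

Let $\{k\}$ be the fractional part of $k$, and put $F(k)=f(\{k\})$ and $\chi=\phi\,(f-F)$. The periodic function $F$ and the function $\chi$, which vanishes on $[0,1)$, can be chosen independently.

**Lemma 3.** With $\beta(F)=\int_{[0,1)}|F(k+\alpha)-e^{i\vartheta}F(k)|^2d\mu$,

$$
q_\delta(f)\asymp\beta(F)+\delta\int_{[0,1)}|F|^2d\mu+\int(1+k^2)|\chi|^2d\mu .\tag{9}
$$

*Proof.* For $k\in[0,1)$, the value $F(k+\alpha)$ is $f(k+\alpha)$ or $f(k+\alpha-1)$. Since $\phi$ is bounded below on compact sets, $\beta(F)\le Cq_0(f)$. Since $\phi$ decays rapidly, $q_0(F)\le C\beta(F)$. Hence $q_0(f-F)\le Cq_0(f)$.

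Telescoping unit steps gives $\int_{|k|\le K}|\chi|^2d\mu\le C_Kq_0(f)$ for each $K$. The original expression for $h$ gives

$$
\int(k^2-C)|\chi|^2d\mu\le q_0(f-F)\le\int(k^2+C)|\chi|^2d\mu .
$$

Taking $K$ large, we get $\int(1+k^2)|\chi|^2d\mu\le Cq_0(f)$. The reverse bound in (9) at $\delta=0$ follows from $q_0(f)\le2q_0(F)+2q_0(f-F)$. Finally, $\int\phi^2|f|^2d\mu$ is at least $c\int_{[0,1)}|F|^2d\mu$ and at most $C\int_{[0,1)}|F|^2d\mu+C\int|\chi|^2d\mu$. ∎

Take $\mu$ to be Lebesgue measure and expand $F=\sum_mF_me^{-2\pi imk}$. In real space, Lemma 3 says that every $\psi\in H^1(\mathbb R)$ has the form

$$
\psi=\sum_mF_m\,u(\cdot-2\pi m)+\psi_\perp,
$$

with

$$
(\psi,(H-E_0+\delta)\psi)\asymp\sum_m\big(d_m(\vartheta)^2+\delta\big)|F_m|^2+\|\psi_\perp\|_{H^1}^2 .\tag{10}
$$

Here $d_m(\vartheta)=|1-e^{i(\vartheta+2\pi m\alpha)}|$. Thus, at every phase, a low-energy state is close to a superposition of copies of $u$ at nearly aligned wells.

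The diagonal Green function is the supremum of $|\psi(x)|^2$ divided by the left side of (10). For $E=E_0-\delta$ with $\delta>0$, we obtain

$$
G(\theta+\omega x)\asymp1+\sum_m\frac{u(x-2\pi m)^2}{\delta+d_m(\vartheta)^2}.\tag{11}
$$

Average over $x\in[0,2\pi)$ and $\vartheta$. Use the term $m=0$ for lower bounds and Minkowski's inequality for upper bounds. Together with (2), this gives

$$
\langle G\rangle\asymp\delta^{-1/2},\qquad\langle G^2\rangle\asymp\delta^{-3/2},\qquad\lambda(E_0-\delta)-\gamma\asymp\delta^{1/2}.\tag{12}
$$

The last estimate is the continuum analogue of Ref. [15], with no large-coupling assumption.

### D. The exact decay rate

**Lemma 4.** One has $\lim_{|x|\to\infty}|x|^{-1}\log u(x)=-\gamma$. Consequently, $\gamma$ is nondecreasing in $V_1$ and $V_2$.

*Proof.* Fact (F3) and $|u'|\le Bu$ give $u\ge e^{-(\gamma+o(1))|x|}$. If $\gamma=0$, the bound $u\le1$ finishes the proof. Suppose $\gamma>0$.

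For $x\ge1$, define $\psi(y)$ to be $0$ for $y\le0$, $u(x)v(y)$ for $0\le y\le x$, and $v(x)u(y)$ for $y\ge x$. Both $\psi(x)$ and $(\psi,(H-E_0)\psi)$ equal $u(x)v(x)$. Apply (10) with $\vartheta=\delta=0$. The coefficient $F_0$ is controlled by the condition $\psi(0)=0$. The Cauchy-Schwarz inequality then gives

$$
u(x)v(x)\le C\,\Theta(x),\qquad\Theta(x)=1+\sum_{m\ne0}\frac{u(x-2\pi m)^2}{d_m^2}.
$$

The function $\Theta$ grows at most polynomially. By (6) and Lemma 2, a small positive power of $\Theta$ has bounded averages over $[0,X]$. So does $\log\Theta$.

For $x\ge1$, the bound $|u'|\le Bu$ also gives $uv\ge c$, and hence $|v'|\le Cv$. Put $\varphi=\frac12\log(v/u)$, an increasing function. The fundamental matrix with columns $(u,u')$ and $(v,v')$ equals $\mathcal B(x)\,\mathrm{diag}(e^{-\varphi},e^{\varphi})$, where $\det\mathcal B=1$ and $\|\mathcal B\|\le C\sqrt{uv}$. The transfer matrix $T$ from $x$ to $x+N$ therefore satisfies

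$$
\log\|T\|\le\varphi(x+N)-\varphi(x)+\tfrac12\log\Theta(x)+\tfrac12\log\Theta(x+N)+C .
$$

Average over $x\in[1,X]$ and let $X\to\infty$ at fixed $N$. By unique ergodicity and subadditivity, the left side tends to a limit at least $N\gamma$. Thus

$$
N\gamma\le N\liminf_{X\to\infty}\varphi(X)/X+C,
$$

with $C$ independent of $N$. Hence $\liminf\varphi(X)/X\ge\gamma$. Since $u=\sqrt{uv}\,e^{-\varphi}$, the limit follows. Lemma 1(c) now gives the monotonicity. ∎

## V. Critical behavior of the localization transition

### A. The slope of $\gamma(V)$

Let $V_1=V_2=V$ range over a compact interval where $\gamma>0$, and let $E=E_0-\delta$ with $0<\delta\le1$. Put $\rho=u^2/\|u\|_2^2$. For $n\in\mathbb Z^2$ and $k=n\cdot\omega$, define

$$
\hat\rho(k)=\int\rho(x)\cos kx\,dx,\qquad G_n=\langle G\cos(n\cdot\theta)\rangle,\qquad D_n=\hat\rho(k)G_0-G_n .
$$

Since $G$ is even, the $G_n$ are its Fourier coefficients. Also $2\pi\|u\|_2^2\,\hat\rho(k)=\int\phi(a)\phi(a+k)\,da>0$.

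The function $E_0(V)$ is concave. Using $u$ as a trial function shows that $E_0'=-\hat\rho(1)-\hat\rho(\alpha)$ wherever the derivative exists. With $e_1,e_2$ the unit vectors of $\mathbb Z^2$, Eq. (2) gives, for almost every $V$,

$$
\frac{d}{dV}\lambda(E_0-\delta)=D_{e_1}+D_{e_2}.\tag{13}
$$

Each $D_n$ is a difference of two terms that diverge as $\delta\to0$. The next lemma controls the cancellation.

**Lemma 5.**

(a) $D_n\ge0$ for all $n$.

(b) If $\delta n_2^2\le1$, then $c\,\hat\rho(k)|n_2|-C\le D_n\le C(1+|n_2|)$, with constants independent of $n$.

(c) If $n\cdot\omega\ge1$, then $D_n\le C_nD_{e_1}$.

*Proof of (a).* By the spectral theorem, $e^{tE_0}K_t(\cdot,0)\to u/\|u\|_2^2$ in $L^2$. Hence

$$
[\cos kX_r]_0\to\hat\rho(k)\quad\text{as } r\to\infty\text{ and } t-r\to\infty .\tag{14}
$$

Set $g'=\lambda(E)$, and replace $W$ by $W-\epsilon\cos(n\cdot\theta)$. For small $|\epsilon|$, let $E(\epsilon)$ be the energy near $E$ at which the exponent equals $g'$. By (2), $-E'(0)=G_n/G_0$.

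The perturbed solution $\psi_-$ is comparable to $e^{g'x}$ and satisfies $\int K^\epsilon_t(0,x)\psi_-(x)\,dx=e^{-tE(\epsilon)}$. Therefore

$$
\frac1t\log\int e^{g'x}K_t^\epsilon(x,0)\,dx\to-E(\epsilon).
$$

The left side is convex in $\epsilon$, so its derivative at $\epsilon=0$ converges to $G_n/G_0$. By Lemma 1(b), that derivative is at most $t^{-1}\int_0^t[\cos kX_r]_0\,dr$. Now (14) gives $G_n/G_0\le\hat\rho(k)$.

*Proof of (b).* Take $\theta=0$, and let $\mu$ be counting measure on a coset. By (8), $h\ge E_0$. The matrix elements $r(a,b)$ of $(h-E)^{-1}$ lie in $[0,1/\delta]$. The Laplace transform of the Dyson series for the heat kernel gives

$$
G_n=\frac1{2\pi}\int_{\mathbb R}r(a,a+k)\,da\ \ge0 .\tag{15}
$$

Put $\mathcal G_a(b)=r(a,b)/(\phi(a)\phi(b))$, so that $q_\delta(\mathcal G_a,f)=f(a)$. The form (8) describes an electrical network with conductances $w(a,a+\omega_j)=\frac{V_j}2\phi(a)\phi(a+\omega_j)$.

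*Step 1: each edge carries current at most one.* Let $f=\mathcal G_p$, and let $(a,b)$ be an edge with $\Delta=f(a)-f(b)>0$. Define $\tilde f=\min\{(f-f(b))_+,\Delta\}$. Then

$$
w(a,b)\Delta^2\le q_0(\tilde f)\le q_\delta(f,\tilde f)=\tilde f(p)\le\Delta .
$$

Thus the increments of $\mathcal G_p$ along edges in any bounded momentum interval are bounded, uniformly in $p$, $\delta$ and the coset.

*Step 2: reduction to $[0,1)$.* For $p\in[0,1)$, decompose $f=\mathcal G_p$ as in Lemma 3. We claim that $\|\chi\|_\infty\le C$. On $|a|\le K$, the bound on $\chi(a)$ follows from Step 1. For $|a|>K\ge1$,

$$
(h-E)\chi(a)=-\delta\phi(a)F(a)-\frac{V_2}2\sum_\pm\phi(a\pm\alpha)\big[F(a)-F(a\pm\alpha)\big].
$$

The right side is bounded, by $r\le1/\delta$ and Step 1. So $(a^2-E)|\chi(a)|\le(V_1+V_2)\|\chi\|_\infty+C$. Since $\chi\in\ell^2$ is bounded, a large fixed $K$ proves the claim.

Lemma 3 also gives, by duality, $q_\delta(\mathcal G_a-\mathcal G_{\{a\}})\le C/((1+a^2)\phi(a)^2)$. Expanding $q_\delta(\mathcal G_a-\mathcal G_{\{a\}},\mathcal G_b-\mathcal G_{\{b\}})$ and using the claim on the two mixed terms, we find

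$$
r(a,b)=\phi(a)\phi(b)\,\mathcal G_{\{a\}}(\{b\})+O\Big(\phi(a)+\phi(b)+\frac1{\sqrt{(1+a^2)(1+b^2)}}\Big).
$$

Insert this in (15). Uniformly in $n$,

$$
2\pi G_n=\int_0^1P_k(a)\,\Gamma_{n_2}(a)\,da+O(1),
$$

where $P_k(a)=\sum_m\phi(a+m)\phi(a+m+k)$ and $\Gamma_j(a)=\mathcal G_{\{a\}}(\{a+j\alpha\})$.

*Step 3: averaging.* Step 1 and the symmetry of $\mathcal G$ give $|\Gamma_j(a+\alpha)-\Gamma_j(a)|\le C$. The periodic function $P_k$ is smooth uniformly in $k$, with mean $2\pi\|u\|_2^2\hat\rho(k)$. By the Diophantine condition, it equals its mean plus $\zeta(a+\alpha)-\zeta(a)$, with $\zeta$ periodic and uniformly bounded. After a shift of variable, the $\zeta$ terms contribute $O(1)$. Hence

$$
D_n=\|u\|_2^2\,\hat\rho(k)\int_0^1(\Gamma_0-\Gamma_{n_2})\,da+O(1).\tag{16}
$$

For $j\ne0$,

$$
2\int_0^1(\Gamma_0-\Gamma_j)\,da=\int_0^1\sup_f\frac{|F(a+j\alpha)-F(a)|^2}{q_\delta(f)}\,da .
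$$

By (9) and the Cauchy-Schwarz inequality, the supremum is at most $C|j|$. For a lower bound, take $f=F$ with $F(a+l\alpha)=(|j|-|l-j|)_+$. Then $q_\delta(f)\le C(|j|+\delta|j|^3)$, so the supremum is at least $c|j|$ when $\delta j^2\le1$. Equation (16) proves (b).

*Proof of (c).* A product of two solutions satisfies $G'''=4(W-E)G'+2W'G$. In Fourier variables,

$$
k(k^2-4E)\,G_n=\sum_{j,\pm}V_j(2k\pm\omega_j)\,G_{n\pm e_j}.
$$

The numbers $\hat\rho(n\cdot\omega)$ satisfy the same recurrence with $E_0$ in place of $E$. Subtracting gives

$$
k(k^2-4E_0)\,D_n=\sum_{j,\pm}V_j(2k\pm\omega_j)\,D_{n\pm e_j}+4\delta k\,G_n .
$$

For $k\ge1$, the coefficients $2k\pm\omega_j$ are at least $1$. All terms on the right are nonnegative, by (a) and (15). Hence $D_{n\pm e_j}\le C_n'D_n$. The set $\{n:n\cdot\omega\ge1\}$ is connected in $\mathbb Z^2$ and contains $e_1$, so (c) follows by iteration. ∎

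Now fix $n$ with $n\cdot\omega\in[1,2)$ and $n_2$ so large that (b) gives $D_n\ge1$ for all $\delta\le n_2^{-2}$. Then (c) gives $D_{e_1}\ge c$, and (a) and (b) show that the right side of (13) lies between two positive constants. The function $\lambda(E_0-\delta)$ is Lipschitz in $V$, so we may integrate (13) and let $\delta\to0$. This proves

$$
\gamma(V')-\gamma(V)\asymp V'-V .\tag{17}
$$

### B. Deep lattices

Averaging the Riccati equation gives $\langle M_+^2\rangle=-E$. Hence $\gamma^2\le-E_0\le2V$. We also need $\gamma\ge c\sqrt V$ for large $V$. We derive this at the specific energy $E_0$ by the complex-phase method of Ref. [6].

By Lemma 4, it suffices to treat $V_1=V$ and $V_2=\eta V$ for one small fixed $\eta$. A Gaussian trial function gives $E_0=-(1+\eta)V+O(\sqrt V)$. Put $A=A_1$ and $S=\sqrt V\int_0^{2\pi}\sqrt{1-\cos x}\,dx$, and fix a small $\epsilon>0$.

For $|\mathrm{Im}\,z|\le8e$ and large $V$, we have $|W-E_0|\le\kappa(x)^2$, where $\kappa^2=V(1-\cos x+C\eta)$. Along a solution, the logarithmic derivative of $(\kappa|\psi|^2+|\psi'|^2/\kappa)^{1/2}$ is at most $\kappa+|\kappa'|/2\kappa$. For small $\eta$ and large $V$, this gives

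$$
\|A(z)\|\le e^{(1+\epsilon)S}.
$$

Choose a real $z_0$ for which $1-\cos x+\eta[1-\cos(\alpha x+z_0)]$ has no zero on $[0,4\pi]$. There are then no turning points, and the Liouville-Green approximation gives $\|A(z_0+2\pi\alpha)A(z_0)\|\ge e^{(2-\epsilon)S}$.

Cartan's estimate [25] states the following. Let $f$ be analytic in $|z-z_0|\le8e$, with $|f|\le e^{b}|f(z_0)|$ there. Then $|f|\ge e^{-Cb}|f(z_0)|$ on $|z-z_0|\le4$, outside discs whose radii sum to at most $1/4$, where $C$ is absolute. Apply this to the entry of the product that is largest at $z_0$. By periodicity, there is a whole line $\mathrm{Im}\,z=y\in[0,1]$ on which

$$
\|A(z+2\pi\alpha)A(z)\|\ge e^{(2-C\epsilon)S}.
$$

We now use the alignment argument behind the avalanche principle [26]. Let $A^{(j)}$ be successive matrices on this line, and let $w_j$ be the unit vector along the most expanded image direction of $A^{(j)}$. The two bounds above give $\|A^{(j)}\|\ge2\Lambda$ and $\|A^{(j+1)}w_j\|\ge2\Lambda$, where $\Lambda=e^{(1-C'\epsilon)S}$.

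Suppose $A^{(j)}$ expands a unit vector by at least $\Lambda$. Since $\det A^{(j)}=1$, the normalized image has component at most $\Lambda^{-2}$ orthogonal to $w_j$. For small $\epsilon$, the matrix $A^{(j+1)}$ therefore expands it by at least $\Lambda$ again. By induction, the Lyapunov exponent per period on this line satisfies $\ell(y)\ge(1-C'\epsilon)S$.

The function $\ell$ is convex [27], and $\ell(2y)\le(1+\epsilon)S$. Therefore

$$
2\pi\gamma=\ell(0)\ge2\ell(y)-\ell(2y)\ge S/2
$$

for small $\epsilon$. This proves $\gamma\asymp\sqrt V$ in deep lattices.

### C. Critical depth and exponents

We can now finish the proof of the theorem. By (F2), Lemma 4 and Sec. V B, $\gamma(V)$ increases continuously from $0$ to $\infty$. By (17), it takes each positive value exactly once. This proves part 1. Section III and Lemma 4 then give part 2.

For $V$ slightly below $V_c$, we have $\gamma>0$, so (12) applies with $\delta=E_0-\mathcal E$. Combining it with (17),

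$$
\sqrt\delta\asymp g-\gamma(V)\asymp V_c-V .
$$

Equations (4) and (12) then give $\lim L\cdot\mathrm{IPR}_L\asymp\delta^{-1/2}\asymp(V_c-V)^{-1}$.

For $V>V_c$, the slowly decaying tail of $\psi^R$ has rate $\gamma-g\asymp V-V_c$. The product $\psi^L\psi^R=u^2$, however, does not contain $g$. Therefore

$$
\mathrm{IPR}=\int\rho^2dx=\frac1{2\pi}\int\hat\rho(k)^2\,dk .\tag{18}
$$

This expression is positive and continuous in $V$ wherever $\gamma>0$. That region contains $V_c$, because $\gamma(V_c)=g>0$. So the IPR jumps from $0$ to a value $I_c(g)>0$.

By (14) and Lemma 1(b), the positive function $\hat\rho(k)$ is nondecreasing in $V$. Hence so is (18). Since $V_c$ increases with $g$, the jump is nondecreasing in $g$. This proves part 3. ∎

Equation (18) shows that above $V_c(g)$ the biorthogonal IPR is exactly the Hermitian one. The field $g$ cuts that curve off before it reaches zero. This may explain why a fit on finite rings returned the Hermitian exponent in Ref. [14].

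## VI. Conclusions

We have proved that the NH continuous bichromatic lattice has a single ground-state localization transition for every $g>0$. The phase boundary is the strictly increasing curve $\gamma(V_c)=g$, and beyond it the spectrum begins with a real part bounded by an ME. This confirms the shape of the numerical phase diagram of Ref. [14], but changes its critical behavior. On the infinite line the biorthogonal IPR is discontinuous, the localization-length exponent is $1$, and the energy exponent is $2$. These exponents hold for every Diophantine ratio.

Several questions remain. We have not treated finite-ring corrections or the Hermitian critical point at $g=0$. We also have not shown that the ME is the only one in the spectrum, or that all excited states are extended when $V<V_c$. The correlation inequalities extend to sums of cosines with a common minimum in any dimension, which makes two-dimensional optical quasicrystals a natural next case.

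## References

[1] P. W. Anderson, Phys. Rev. **109**, 1492 (1958).

[2] S. Aubry and G. André, Ann. Israel Phys. Soc. **3**, 133 (1980).

[3] H. Yao, H. Khoudli, L. Bresque, and L. Sanchez-Palencia, Phys. Rev. Lett. **123**, 070405 (2019).

[4] L. H. Eliasson, Commun. Math. Phys. **146**, 447 (1992).

[5] J. Fröhlich, T. Spencer, and P. Wittwer, Commun. Math. Phys. **132**, 5 (1990).

[6] E. Sorets and T. Spencer, Commun. Math. Phys. **142**, 543 (1991).

[7] K. Bjerklöv, J. Math. Phys. **47**, 022702 (2006).

[8] I. Binder, D. Kinzebulatov, and M. Voda, arXiv:1512.06892.

[9] N. Hatano and D. R. Nelson, Phys. Rev. Lett. **77**, 570 (1996).

[10] I. Ya. Goldsheid and B. A. Khoruzhenko, Phys. Rev. Lett. **80**, 2897 (1998).

[11] X. Wang, Z. Wang, J. You, and Q. Zhou, arXiv:2311.09899.

[12] H. Jiang, L.-J. Lang, C. Yang, S.-L. Zhu, and S. Chen, Phys. Rev. B **100**, 054301 (2019).

[13] S. Longhi, Phys. Rev. B **104**, 125109 (2021).

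[14] X.-P. Jiang, Z. Liu, Y. Hu, and L. Pan, arXiv:2408.07585.

[15] J.-L. Figueras and T. Ohlson Timoudas, arXiv:1809.05420.

[16] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).

[17] J. Fröhlich and Y. M. Park, Commun. Math. Phys. **59**, 235 (1978).

[18] A. Messager, S. Miracle-Solé, and C. Pfister, Commun. Math. Phys. **58**, 19 (1978).

[19] O. Regev and N. Stephens-Davidowitz, SIAM J. Discrete Math. **31**, 749 (2017).

[20] T. Miyao, arXiv:1608.00648.

[21] R. Johnson and J. Moser, Commun. Math. Phys. **84**, 403 (1982).

[22] J. Bourgain and S. Jitomirskaya, J. Stat. Phys. **108**, 1203 (2002); A. Avila, S. Jitomirskaya, and C. Sadel, J. Eur. Math. Soc. **16**, 1915 (2014).

[23] A. Furman, Ann. Inst. H. Poincaré Probab. Statist. **33**, 797 (1997).

[24] S. Jitomirskaya, Ann. Math. **150**, 1159 (1999).

[25] B. Ya. Levin, *Distribution of Zeros of Entire Functions* (AMS, 1980), Ch. I, Theorem 11.

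[26] M. Goldstein and W. Schlag, Ann. Math. **154**, 155 (2001).

[27] A. Avila, Acta Math. **215**, 1 (2015).
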